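\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\eu}{\mathrm{e}}
\def\endpf{\hfill$\blacksquare$\bigskip}

\begin{document}
\title{Clique packings of dense graphs via unions and intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em fractional $K_k$-decomposition} of a graph is a nonnegative weighting of its $k$-cliques that puts total
weight one on every edge. Yuster proved that an $n$-vertex graph of minimum degree at least $n(1-1/9k^{10})+o(n)$
has such a decomposition, and has edge-disjoint $k$-cliques covering all but $o(n^2)$ edges. We prove both
statements from first principles, for minimum degree $(1-1/2k^4)n$. The decomposition is explicit and its
verification takes half a page. It rests on one observation: replacing two $(k+1)$-cliques of a $(k+2)$-clique by
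the whole clique and their intersection gains exactly one edge.
\end{abstract}

\section{Introduction}
Throughout, $G$ is a finite simple graph on $n$ vertices, $k\ge3$ is fixed, and a {\em $j$-clique} is a copy of
$K_j$ in $G$. When some subgraphs of $G$ are given weights, the {\em load} of an edge is the total weight of the
subgraphs that contain it. A {\em fractional $H$-decomposition} of $G$ is a nonnegative weighting of the copies of
$H$ under which all loads equal one. An {\em $H$-packing} is a family of edge-disjoint copies of $H$. Following
\cite{Yu}, let $c_H$ be the supremum of the numbers $c$ such that $\delta(G)\ge(1-c)(n-1)$ forces an $H$-packing
covering a $1-o(1)$ fraction of the edges.

Wilson \cite{Wi} settled the $H$-decomposition problem for large complete graphs, and Gustavsson \cite{Gu} gave a
tiny positive lower bound for $c_H$. Yuster \cite{Yu} showed that minimum degree $n(1-1/9k^{10})+o(n)$ forces a
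fractional $K_k$-decomposition. His proof uses the theorems of Wilson and of Hajnal and Szemer\'edi, a randomly
permuted design and a greedy repair procedure. He deduced $c_{K_k}\ge1/9k^{10}$ from the theorem of Haxell and
R\"odl \cite{HaRo}, a consequence of the regularity lemma, that the fractional and integral packing numbers differ
by $o(n^2)$. The fraction $1/9k^{10}$ was later raised to $\Omega(k^{-4})$ by Dukes \cite{Du}, to
$\Omega(k^{-3/2})$ by Barber, K\"uhn, Lo, Montgomery and Osthus \cite{BKLMO}, and to $1/100k$ by Montgomery
\cite{Mo}. For triangles, Dross \cite{Dr} gave a short flow argument for $1/10$, and Delcourt and Postle \cite{DP}
recently reached the optimal value $1/4$.

Our aim is a proof of Yuster's theorem that is as simple as possible. Since $1/2k^4>1/9k^{10}$, the following two
results contain its packing part and its fractional part.
\begin{theo}
\label{t1}
If $\delta(G)\ge(1-1/2k^4)n$, then $G$ has a $K_k$-packing that misses only $o(n^2)$ edges. In particular,
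$c_{K_k}\ge1/2k^4$.
\end{theo}
\begin{theo}
\label{t2}
If $\delta(G)\ge(1-1/2k^4)n$, then $G$ has a fractional $K_k$-decomposition. Moreover, it can be chosen so that the
$k$-cliques containing any two given distinct edges have total weight at most $2k!/n$.
\end{theo}

The closest earlier arguments start, as we do, from a nearly correct weighting and adjust it edge by edge. The
short proof in \cite[Section 3]{BKLMO} solves a linear system to write an edge as a signed combination of the
$k$-cliques of a $K_{k+2}$. It then estimates the accumulated corrections to show that no weight has become
negative. Montgomery \cite{Mo} avoids signs by moving weight from a clique to that clique with some edges deleted.
This requires a separate lemma decomposing those incomplete graphs. The most streamlined version, due to Delcourt,
Lesgourgues and Postle \cite[Section 2]{DLP}, uses $K_{2k}$ minus an edge, and a lemma of this kind already appears
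in \cite{Yu}.

We keep Montgomery's idea of mixing two options for each edge, but now both options consist of {\em complete}
graphs. The identity behind this, (\ref{e1}) below, is the gadget of \cite{BKLMO} rewritten with cliques of three
different orders, and in that form it is plain inclusion--exclusion. There is no linear system, no negative weight
and no incomplete graph to decompose. The loads are controlled by a single union bound.

Theorem \ref{t2} is proved in Section 2. Theorem \ref{t1} follows from it at once by \cite{HaRo}, as in \cite{Yu}.
To keep the proof free of outside results, Section 3 instead derives it directly from the random greedy algorithm.
The final section, which is not needed for these two theorems, shows that the same lemma also improves Montgomery's
$1/100k$ to $1/8k$.

\section{Proof of Theorem \ref{t2}}
We use two observations. First, if $m\ge j\ge2$, an $m$-clique of weight $y$ can be replaced by its $j$-cliques,
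each of weight $y/\binom{m-2}{j-2}$, without changing any load. We call this {\em spreading}. So it is enough to
weight cliques having {\em at least} $k$ vertices.

Second, write $[X]$ for the indicator function of the edge set of $X$. If $ab$ is an edge of a clique $J$, then
\begin{equation}
\label{e1}
[J]+[J-a-b]=[J-a]+[J-b]+[ab].
\end{equation}
Indeed, each side counts an edge of $J$ twice if it avoids $\{a,b\}$, and once otherwise.

Put $s=k(k+1)$.
\begin{lemma}
\label{l21}
Suppose that the $(k+2)$-cliques $J$ of $G$ have weights $w(J)\ge0$ under which the load $d(e)$ of every edge $e$
satisfies $1-\frac1{s+1}\le d(e)\le1$. Then $G$ has a fractional $K_k$-decomposition.
\end{lemma}
{\bf Proof:}\,
Define $\theta(e)$ by $d(e)(s+\theta(e))=s$. The hypothesis says that $0\le\theta(e)\le1$. We build a new weighting,
starting from zero. For every $(k+2)$-clique $J$ and every edge $ab$ of $J$, add
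\begin{align*}
(1-\theta(ab))\,w(J)/s &\quad\mbox{to each of $J-a$ and $J-b$},\\
\theta(ab)\,w(J)/s &\quad\mbox{to each of $J$ and $J-a-b$}.
\end{align*}
Fix $J$ and an edge $e$ of $J$. If $\theta$ were identically zero, each clique $J-a$ would receive $w(J)/s$ from
each of the $k+1$ edges at $a$. As $e$ lies in $k$ of these cliques, $J$ would contribute $w(J)$ to the load of
$e$. By (\ref{e1}), raising $\theta(ab)$ from zero to its true value adds $\theta(ab)w(J)/s$ to the load of $ab$
and affects no other edge. Hence the contribution of $J$ to the load of $e$ is
\begin{equation}
\label{e2}
w(J)\,(s+\theta(e))/s .
\end{equation}
Summing over the cliques $J$ that contain $e$ gives $d(e)(s+\theta(e))/s=1$. Every clique used has at least $k$
vertices, so spreading completes the proof.
\endpf

\noindent
{\bf Proof of Theorem \ref{t2}:}\,
Give every $(k+2)$-clique the weight $k!/n^k$. Then $d(e)$ is the probability that $k$ independent uniformly random
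vertices extend $e$ to a $(k+2)$-clique. A random vertex is equal or nonadjacent to a given vertex with probability
at most $1/2k^4$. A union bound over pairs therefore gives
$$
1\ \ge\ d(e)\ \ge\ 1-\binom{k+2}{2}\frac1{2k^4}\ \ge\ 1-\frac1{s+1}.
$$
The last step holds because $\binom{k+2}{2}(k^2+k+1)/k^4$ decreases with $k$ and equals $130/81<2$ at $k=3$.
Lemma \ref{l21} now supplies the decomposition.

For the last assertion, note that the $k$-cliques arising from $J$ lie inside $J$, and by (\ref{e2}) they put load
at most $2k!/n^k$ on any edge. Two distinct edges span at least three vertices, so at most $n^{k-1}$ cliques $J$
contain both.
\endpf

\section{Proof of Theorem \ref{t1}}
That a fractional decomposition with small weights on pairs of edges can be rounded is a case of a theorem of Kahn
\cite{Ka}. It is a standard way around the regularity lemma; see for example \cite{GKLO}. We give a short proof
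using the random greedy algorithm, which was analyzed by Spencer \cite{Sp} and by R\"odl and Thoma \cite{RoTh}.
Systems of equations like (\ref{e3}) are familiar from random sequential adsorption \cite{Ev}.

Let $\psi$ be the decomposition from Theorem \ref{t2}, and put $\gamma=2k!/n$ and $r=\binom k2-1$. Regard each
$k$-clique $K$ as a set of $r+1$ edges, and give it an independent Poisson clock of rate $\psi(K)$. When its clock
rings, add $K$ to the packing if none of its edges is covered yet.

For a set $F$ of edges, let $p_F(t)$ be the probability that all of $F$ is uncovered at time $t$. This event ends
exactly when an uncovered clique meeting $F$ rings, so
\begin{equation}
\label{e3}
p_F'=-\sum_{K:\,K\cap F\ne\emptyset}\psi(K)\,p_{F\cup K}.
\end{equation}
We compare $p_F$ with $u^{|F|}$, where $u(t)=(1+rt)^{-1/r}$. Note that $(u^j)'=-ju^{j+r}$. Let
$$
\epsilon_j(t)=\max_{|F|\le j}\left|p_F(t)-u(t)^{|F|}\right|\le1 .
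$$
\begin{lemma}
\label{l31}
For fixed $j\ge1$ and $t\ge0$, we have $\epsilon_j(t)\to0$ as $n\to\infty$, uniformly in $G$.
\end{lemma}
{\bf Proof:}\,
Let $|F|=i\le j$. All loads are one, so $\sum_K\psi(K)|K\cap F|=i$. Let $\beta$ be the part of this sum coming from
the cliques with $|K\cap F|\ge2$. Counting ordered pairs of distinct edges of $F$ shows that $\beta\le j^2\gamma$.
The cliques with $|K\cap F|=1$ have total weight $i-\beta$, and they satisfy $|F\cup K|=i+r$. By (\ref{e3}),
$$
(p_F-u^i)'=\sum_{|K\cap F|=1}\psi(K)\left(u^{i+r}-p_{F\cup K}\right)
+\beta u^{i+r}-\sum_{|K\cap F|\ge2}\psi(K)\,p_{F\cup K}.
$$
The first sum is at most $j\epsilon_{j+r}$ in absolute value. What remains is a difference of two numbers in
$[0,\beta]$. Thus, for $t\ge t_0$,
\begin{equation}
\label{e4}
\epsilon_j(t)\le\epsilon_j(t_0)+j^2\gamma\,(t-t_0)+j\int_{t_0}^t\epsilon_{j+r}(x)\,dx .
\end{equation}
Suppose that the lemma holds at time $t_0$ for every $j$, as it does at $t_0=0$, and let $t_0\le t\le t_0+1/2r$.
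Apply (\ref{e4}) a fixed number $m$ of times, and bound the innermost integrand by $1$. This gives
$$
\epsilon_j(t)\le o(1)+j(j+r)\cdots(j+(m-1)r)\,\frac{(t-t_0)^m}{m!}.
$$
The last term does not depend on $G$. It tends to zero as $m\to\infty$ by the ratio test, since $r(t-t_0)<1$. So the
lemma holds at time $t$ for every $j$. Any time is reached in finitely many such steps.
\endpf

By the case $j=1$, the expected number of edges uncovered at a fixed time $t$ is at most $(u(t)+o(1))e(G)$, and
some outcome does at least this well. Since $u(t)\to0$ as $t\to\infty$, Theorem \ref{t1} follows.
\endpf

\section{Concluding remarks and open problems}
\begin{itemize}
\item
As in \cite{Yu}, both theorems extend to every $k$-vertex graph $H$ with at least two edges. Share the weight of
each $k$-clique evenly among the copies of $H$ inside it, scaled so that loads are preserved, and take $r=e(H)-1$
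in Section 3. Yuster's proof passes through an exact decomposition into copies of $K_k$, $K_{2k-1}$ and $K_{2k-1}$
minus an edge. That intermediate statement is neither used nor reproved here.

\item
Applying Lemma \ref{l21} to a better initial weighting improves Montgomery's bound, which to our knowledge was the
best available for large $k$. We write $\eu$ for the base of the natural logarithm.
\begin{theo}
\label{t41}
If $\delta(G)\ge(1-1/8k)n$, then $G$ has a fractional $K_k$-decomposition. For each $\varepsilon>0$, the constant
$8$ can be replaced by $\eu+\varepsilon$ once $k$ is large enough.
\end{theo}
The weighting is Shearer's distribution \cite{Sh} for the complement of $G$, and the induction below is the usual
one for the local lemma \cite{ScSo}. A distribution of this type is used in \cite{DLP} when the complement is a
matching.

{\bf Proof:}\,
Let $D=n-\delta(G)$ and $p=1/(\eu D)$. For $0\le x\le p$ and $U\subseteq V(G)$, let $Z_x(U)=\sum_T(-x)^{|T|}$,
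where $T$ runs over the vertex sets of cliques inside $U$, including the empty set. We claim that for $v\in U$,
\begin{equation}
\label{e5}
0<\tfrac{D}{D+1}\,Z_x(U-v)\le Z_x(U)\le(1-x)\,Z_x(U-v).
\end{equation}
Indeed, $Z_x(\emptyset)=1$ and $Z_x(U)=Z_x(U-v)-xZ_x(U\cap N(v))$. The set $U\cap N(v)$ is obtained from $U-v$ by
deleting at most $D-1$ vertices. So induction on $|U|$ gives
$$
1\le\frac{Z_x(U\cap N(v))}{Z_x(U-v)}\le\left(1+\frac1D\right)^{D-1}\le\frac{\eu D}{D+1},
$$
and (\ref{e5}) follows. In particular, $0<Z_x(U)\le\exp(-x|U|)$.

Give each clique $S$ with at least two vertices the positive weight $w(S)=p^{|S|-2}Z_p(N(S))$, where $N(S)$ is the
common neighborhood of $S$. For an edge $f$ and $0<z\le1$, expanding $Z_p$ and using the binomial theorem gives
$$
\sum_{S\supseteq f}w(S)z^{|S|-2}=\sum_{T\supseteq f}(pz-p)^{|T|-2}=Z_{(1-z)p}(N(f)),
$$
with both sums over cliques. Taking $z=1$ shows that every load is exactly one. Since $|N(f)|\ge n-2D$, the
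cliques with at most $k+1$ vertices contribute at most
\begin{equation}
\label{e6}
z^{1-k}\exp\left(-(1-z)(n/D-2)/\eu\right)
\end{equation}
to the load of $f$. Discard them, and spread the other cliques over their $(k+2)$-cliques. Lemma \ref{l21} applies
provided that (\ref{e6}) is at most $1/(k^2+k+1)$.

If $n/D\ge8k$, take $z=1/2$. We need $2^{k-1}(k^2+k+1)\le\exp((4k-1)/\eu)$. For $k=3$ the left side is $52$ and
the right side exceeds $57$. Each increase of $k$ by one multiplies the left side by less than $4$ and the right
side by more than $4$. If instead $n/D\ge\mu\eu k$ for a fixed $\mu>1$, take $z=1/\mu$. Then (\ref{e6}) is at most
$\eu\,(\mu\eu^{1-\mu})^k$, which is exponentially small in $k$.
\endpf

\item
Together with \cite{HaRo}, Theorem \ref{t41} gives $c_{K_k}\ge1/8k$. In the other direction, Delcourt, Henderson,
Lesgourgues and Postle \cite{DHLP} showed that for large $k$ the constant in Theorem \ref{t41} cannot be less than
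$(1+\sqrt2)/2-o(1)$. It would be interesting to determine where between $(1+\sqrt2)/2$ and $\eu$ the truth lies.
\end{itemize}

\end{document}
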